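\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ref}{\mathcal{S}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\one}{\mathbf{1}}

\title{Surface Diffusion Flow with Triple Junctions:\\ Short Time Existence by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Garcke and G\"o\ss wein on short time existence for the surface diffusion flow of triple junction clusters in any dimension. In homogeneous form, the principal parts of the linearized junction conditions say that the three height functions can be reflected across the junction by one fixed $3\times3$ matrix. This reduces the linear problem to the Cauchy problem in the whole space, so that weak solutions, the Lopatinskii--Shapiro condition and boundary Schauder theory are not needed. One estimate then handles the non-linear equation and all junction conditions.
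\end{abstract}

\section{Introduction}

The surface diffusion flow
\begin{equation}\label{eq:SD}
V_\Gamma=-\Delta_\Gamma H_\Gamma
\end{equation}
goes back to the work of Mullins \cite{Mul} on thermal grooving. Here $V_\Gamma$ is the normal velocity of an evolving hypersurface $\Gamma$, $H_\Gamma$ is its mean curvature and $\Delta_\Gamma$ its Laplace--Beltrami operator. Local solutions were constructed by Elliott and Garcke \cite{EG} for closed curves and by Escher, Mayer and Simonett \cite{EMS} for closed hypersurfaces.

We study \eqref{eq:SD} for a triple junction cluster. By this we mean three compact, connected, embedded and oriented hypersurfaces $\Gamma^1,\Gamma^2,\Gamma^3\subset\R^{n+1}$ which meet only in their common boundary $\Sigma$. Let $\nu^i$ be the outer conormal of $\Gamma^i$. Along $\Sigma$ we impose the conditions of Garcke and Novick-Cohen \cite{GNC}:
\begin{gather}
\partial\Gamma^1=\partial\Gamma^2=\partial\Gamma^3=\Sigma,\tag{CC}\\
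\angle(\nu^i,\nu^j)=\theta^k\quad\text{for cyclic }(i,j,k),\tag{AC}\\
\gamma^1H^1+\gamma^2H^2+\gamma^3H^3=0,\tag{CCP}\\
\nabla H^1\cdot\nu^1=\nabla H^2\cdot\nu^2=\nabla H^3\cdot\nu^3.\tag{FB}
\end{gather}
The energy densities $\gamma^i>0$ and the angles $\theta^i\in(0,\pi)$ are constants. The angles add up to $2\pi$, and $\sin\theta^i/\gamma^i$ does not depend on $i$ (Young's law). The result we reprove reads informally as follows. Its precise form is Theorem \ref{thm:main}.

\begin{theorem}[Short time existence, Garcke and G\"o\ss wein \cite{GG}]\label{thm:intro}
Let $\Gamma_*$ be a cluster of class $C^{5+\alpha}$ satisfying \textup{(CC)} and \textup{(AC)}. Every compatible $C^{4+\alpha}$-cluster that is a sufficiently small graph over $\Gamma_*$ is the initial value of a solution of \eqref{eq:SD}, \textup{(CC), (AC), (CCP), (FB)}. The time of existence and the bound for the distance of the solution from $\Gamma_*$ are uniform in the initial cluster.
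\end{theorem}

Planar networks were treated in \cite{GNC}. In higher dimensions, the only earlier proof we know is the one in \cite{GG} and in the thesis \cite{Goe}. It builds on the work of Depner, Garcke and Kohsaka \cite{DGK} on mean curvature flow, and most of it concerns the linearized problem. That problem is split into two second order systems and solved weakly by a Galerkin scheme. The solution is improved by elliptic regularity and localized. After a verification of the Lopatinskii--Shapiro condition, Solonnikov's theory of boundary value problems and a compactness argument give H\"older estimates. The remaining inhomogeneities and the lower order terms are added afterwards.

We replace these steps by one observation. Use the same coordinates on the three sheets near the junction, with $y$ as conormal variable, and regard the height functions as one $\R^3$-valued function $v$. There is a constant involution $J$ of $\R^3$ such that the homogeneous principal junction conditions become
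\[
\partial_y^kv=(-1)^kJ\,\partial_y^kv\quad\text{on }\{y=0\},\qquad k=0,1,2,3 .
\]
These are the matching conditions for the extension $v(x,-y)=Jv(x,y)$. The three metrics agree on the junction, so the reflected system has Lipschitz coefficients. An explicit extension operator removes the boundary data and also provides the matching condition for $k=4$. Hence the only existence or regularity theorem we have to quote is the classical one for the Cauchy problem in $\R^n$. In the non-linear part we regard all geometric quantities as functions of the parametrization, which depends linearly on the height functions. The non-local tangential term then needs no separate discussion, and one estimate covers all equations.

Several ingredients are borrowed. The parametrization and the compatibility conditions come from \cite{DG,DGK,GG}. As in \cite{DGK,GG}, we finish with a contraction argument in parabolic H\"older spaces of the kind found in Lunardi \cite[Chapter 8]{Lun}. Reflecting the sum of three sheets oddly and their differences evenly is a known device in the regularity theory of second order problems, see Simon \cite{Sim} and Schulze and White \cite{SW}. Lee \cite{Lee} uses a related splitting for minimal surfaces, and Wang \cite{Wan} doubles a collar by reflection for a two-phase harmonic map flow. Extension by mollification and the patching of local solution operators (cf.\ \cite[Chapter IV]{LSU}) are classical. Our contribution is to show that reflection yields the whole linear theory of the fourth order problem.

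Section \ref{sec:prelim} collects notation and facts on H\"older spaces. In Section \ref{sec:param} we formulate the problem over the reference cluster and state the main result. Section \ref{sec:lin} computes the principal part of the linearization. We invert it in Section \ref{sec:linan}, first on a half space and then on the cluster. Section \ref{sec:nonlin} contains the fixed point argument and the proof of uniqueness.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $\alpha\in(0,1)$ and a \emph{reference cluster} $\Gamma_*$ of class $C^{5+\alpha}$ which satisfies (CC) and (AC). An asterisk marks its geometric quantities. As in \cite{DGK}, the unit normals are oriented so that on $\Sigma_*$ the three vectors $N_*^i$ arise from the $\nu_*^i$ by the same quarter turn of the plane $(T\Sigma_*)^\perp$. Together with Young's law this gives, for cyclic $(i,j,k)$,
\begin{equation}\label{eq:young}
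\sum_{l=1}^3\gamma^lN_*^l=0,\qquad N_*^i\cdot\nu_*^j=-N_*^j\cdot\nu_*^i=\pm\sin\theta^k\neq0\qquad\text{on }\Sigma_* .
\end{equation}

A function on $\Gamma_*$ is a triple $u=(u^1,u^2,u^3)$ of functions on the sheets. The subscript $TJ$ denotes the corresponding product spaces. The trace of $u$ on $\Sigma_*$ takes values in $\R^3$. For $z\in\R^3$ and $\one=(1,1,1)$ we put
\[
Pz=\gamma^1z^1+\gamma^2z^2+\gamma^3z^3,\qquad Qz=(z^1-z^2,\,z^2-z^3),\qquad Jz=z-2\,\frac{Pz}{P\one}\,\one .
\]
The map $(P,Q)\colon\R^3\to\R^3$ is invertible. The map $J$ is an orthogonal reflection for the inner product $\langle z,\tilde z\rangle_\gamma=\sum_i\gamma^iz^i\tilde z^i$, and
\begin{equation}\label{eq:J}
Jz=z\iff Pz=0,\qquad\qquad Jz=-z\iff Qz=0 .
\end{equation}

Points of the closed half space $\R^n_+$ are written as $(x,y)$ with $x\in\R^{n-1}$ and $y=x_n\ge0$. The symbol $D$ stands for all spatial derivatives. Repeated coordinate indices are summed.

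Near a point of $\Sigma_*$ we use the following \emph{junction charts}. Take boundary parametrizations $\varphi^i$ of the sheets, of class $C^{5+\alpha}$, which agree for $y=0$. Write $-\nu_*^i=D\varphi^i(x,0)\,\omega^i(x)$ and set $\psi^i(x,y)=\varphi^i\big((x,0)+y\,\omega^i(x)\big)$. On a small half ball the $\psi^i$ are $C^{4+\alpha}$-parametrizations. They agree for $y=0$, where $\partial_y\psi^i=-\nu_*^i$. So the inverse metrics of the three sheets satisfy
\begin{equation}\label{eq:metric}
g_i^{-1}(x,0)=\begin{pmatrix}a(x)&0\\0&1\end{pmatrix},\qquad i=1,2,3,
\end{equation}
with one and the same matrix $a$, and $\partial_{\nu_*}=-\partial_y$. In a junction chart, a function on $\Gamma_*$ becomes an $\R^3$-valued function on a half ball. We fix a finite atlas of junction charts and of \emph{interior charts}, the latter parametrizing a part of one sheet away from $\Sigma_*$ over a ball.

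\subsection{Function Spaces}

We always assume $0<T\le1$, and \emph{no constant will depend on $T$}. Let $\Omega$ be a closed ball, a closed half ball, a half space or a whole Euclidean space. For functions on $\Omega\times[0,T]$ let $\langle\cdot\rangle_{x,s}$ and $\langle\cdot\rangle_{t,s}$ be the H\"older seminorms with exponent $s$ in space and in time. We abbreviate the parabolic H\"older space $C^{k+\alpha,(k+\alpha)/4}$ by $\Cp^{k+\alpha}$ and write its usual norm recursively:
\begin{align*}
\|f\|_{\alpha}&=\|f\|_\infty+\langle f\rangle_{x,\alpha}+\langle f\rangle_{t,\alpha/4},\\
\|f\|_{k+\alpha}&=\|f\|_\infty+\langle f\rangle_{t,(k+\alpha)/4}+\|Df\|_{k-1+\alpha},\qquad k=1,2,3,\\
\|f\|_{4+\alpha}&=\|f\|_\infty+\|\partial_tf\|_\alpha+\|Df\|_{3+\alpha}.
\end{align*}
On $\Gamma_*$ and $\Sigma_*$ we add up the norms in the charts of the atlas. For functions independent of time these are the ordinary H\"older norms.

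\begin{lemma}[Calculus in parabolic H\"older spaces]\label{lem:calc}
Let $\beta=\frac14\min\{\alpha,1-\alpha\}$.
\begin{itemize}
\item[i.)] The spaces $\Cp^{k+\alpha}$ are algebras. For $1\le k\le4$ we have $\|f\|_{k-1+\alpha}\le C\|f\|_{k+\alpha}$ and
\begin{equation}\label{eq:prod}
\|fg\|_{k+\alpha}\le C\big(\|f\|_{k-1+\alpha}\|g\|_{k+\alpha}+\|f\|_{k+\alpha}\|g\|_{k-1+\alpha}\big).
\end{equation}
\item[ii.)] Composition $f\mapsto f\circ\psi$ with a time independent $C^{4+\alpha}$-map $\psi$ is bounded on $\Cp^{k+\alpha}$. If $F$ is smooth, then $f\mapsto F(f)$ is bounded and Lipschitz continuous on bounded subsets of $\Cp^{k+\alpha}$.
\item[iii.)] If $f|_{t=0}=0$, then $\|f\|_{3+\alpha}\le CT^\beta\|f\|_{4+\alpha}$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts i.) and ii.) follow by induction on $k$ from the product rule and the chain rule. For the Lipschitz bound write $F(f)-F(g)=\int_0^1F'(g+s(f-g))\,ds\,(f-g)$.

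For iii.) let $\|f\|_{4+\alpha}=1$. Then $\|f\|_\infty\le T$ and $\|D^jf\|_\infty\le T^{\alpha/4}$ for $1\le j\le4$. This also controls $\langle D^3f\rangle_{x,\alpha}$. Moreover $\langle f\rangle_{t,(3+\alpha)/4}\le T^{(1-\alpha)/4}$ and $\langle D^jf\rangle_{t,(3+\alpha-j)/4}\le T^{1/4}$ for $1\le j\le3$.
\end{proof}

\begin{lemma}[Extension of boundary data]\label{lem:ext}
For $k=1,\dots,4$ let $h_k\in\Cp^{4-k+\alpha}(\R^{n-1}\times[0,T])$ vanish at $t=0$. Then there is $w\in\Cp^{4+\alpha}(\R^n_+\times[0,T])$ with
\[
w|_{t=0}=0,\qquad w|_{y=0}=0,\qquad\partial_y^kw|_{y=0}=h_k,\qquad\|w\|_{4+\alpha}\le C\sum_{k=1}^4\|h_k\|_{4-k+\alpha}.
\]
\end{lemma}

\begin{proof}
It suffices to prescribe one trace $\partial_y^kw=h$, together with $\partial_y^jw=0$ for $j<k$. Indeed, we can add such functions for $k=1,\dots,4$ in turn, each time correcting the $k$-th trace of the previous sum.

Let $\|h\|_{4-k+\alpha}=1$. Extend $h$ by $0$ for $t<0$ and by $h(\cdot,T)$ for $t>T$, which does not change the norm. Choose $\phi\in C_c^\infty(\{|\xi|<1\}\times(0,1))$ with integral one, and define for $y>0$
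\[
W_h(x,y,t)=\frac{y^k}{k!}\int\phi(\xi,s)\,h(x-y\xi,\,t-y^4s)\,d\xi\,ds .
\]
Then $W_h=0$ at $t=0$. Substituting $x'=x-y\xi$, $t'=t-y^4s$ and differentiating the kernel, we find
\[
|\partial_t^iD^jW_h(x,y,t)|\le Cy^{k-4i-j}\sup\big\{|h(x',t')|:\ |x'-x|\le y,\ |t'-t|\le y^4\big\}.
\]
Fix $(x,t)$ and apply this to $h-\pi$, where $\pi$ is the Taylor polynomial of degree $4-k$ of $h(\cdot,t)$ at $x$. The supremum is then at most $Cy^{4-k+\alpha}$. The function $W_\pi$ is a polynomial of degree at most four in the space variables and does not depend on time. Hence, for $W=W_h$, the functions $\partial_tW$ and $D^jW$, $j\le4$, are bounded on $\{0<y\le1\}$, and
\begin{equation}\label{eq:W}
|\partial_t^iD^jW|\le Cy^{4+\alpha-4i-j}\qquad\text{whenever }4i+j\ge5 .
\end{equation}

Let $g$ be $D^4W$ or $\partial_tW$, so that $|Dg|\le Cy^{\alpha-1}$ and $|\partial_tg|\le Cy^{\alpha-4}$. Given two points at parabolic distance $d$, raise both by $d$ in the $y$-direction and join the raised points by a segment. Along each of the three segments $g$ changes by at most $Cd^\alpha$. This bounds $\langle g\rangle_{x,\alpha}+\langle g\rangle_{t,\alpha/4}$.

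Next let $v=W(\cdot,t)-W(\cdot,t')$ and $d=|t-t'|^{1/4}$. We claim that $|D^jv|\le Cd^{4+\alpha-j}$ for $j=4,3,2,1$. The case $j=4$ was just shown. For $j\le3$ and $y\ge d$ the claim follows from \eqref{eq:W} with $i=1$. For $y<d$ we integrate the bound for $D^{j+1}v$ downwards from height $d$.

Thus the $\Cp^{4+\alpha}$-norm of $W$ on $\{0\le y\le1\}$ is bounded. Since $k!\,y^{-k}W\to h$ as $y\to0$, Taylor's formula shows that $W$ has the required traces. We obtain $w$ by multiplying $W$ with a cut-off function in $y$.
\end{proof}

The next theorem is classical, see \cite{Sol} or \cite[Chapter VII, \S10]{LSU}. It involves no boundary.

\begin{theorem}[Cauchy problem in the whole space]\label{thm:cauchy}
Let $A=\sum_{|\kappa|=4}A_\kappa(x)\partial^\kappa$ have real $d\times d$ matrix coefficients which are bounded and uniformly $\alpha$-H\"older continuous on $\R^n$. Assume that for some inner product on $\R^d$ and some $c>0$ the symbol satisfies $\langle A(x;\xi)z,z\rangle\ge c|\xi|^4\langle z,z\rangle$ for all $x,\xi,z$. Then for every $f\in\Cp^\alpha(\R^n\times[0,T])$ the problem
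\[
\partial_tv+Av=f,\qquad v|_{t=0}=0
\]
has exactly one solution $v\in\Cp^{4+\alpha}(\R^n\times[0,T])$, and $\|v\|_{4+\alpha}\le C\|f\|_\alpha$.
\end{theorem}

The constant is independent of $T\le1$, because $f$ can be continued constantly in time to $[0,1]$.

\section{Parametrization, Compatibility Conditions, Main Result}\label{sec:param}

We use the parametrization of \cite{DG,DGK,GG}. Let $\tau_*^i$ be a tangential vector field of class $C^{4+\alpha}$ on $\Gamma_*^i$ which equals $\nu_*^i$ on $\Sigma_*$ and is supported close to $\Sigma_*$. Near this support let $\pr^i$ be the nearest point projection onto $\Sigma_*$. We only use that $\pr^i$ is a retraction of class $C^{4+\alpha}$.\footnote{For the Euclidean distance this holds because the normal bundle of $\Sigma_*$ is of class $C^{4+\alpha}$. It also holds for the distance within $\Gamma_*^i$. In that case the derivatives of the normal exponential map are Jacobi fields, and their equation has $C^{3+\alpha}$-coefficients by the Gauss equation.}

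By \eqref{eq:young}, for $z\in\ker P$ there is exactly one vector $X\in(T\Sigma_*)^\perp$ with $X\cdot N_*^i=z^i$ for all $i$. Its conormal components are
\[
X\cdot\nu_*^i=(\mathcal Tz)^i:=\pm\frac{z^j\cos\theta^j-z^k\cos\theta^k}{\sin\theta^i},\qquad(i,j,k)\text{ cyclic},
\]
with the sign from \eqref{eq:young}. For a function $\rho$ on $\Gamma_*$ we set
\[
(\E\rho)^i=\rho^iN_*^i+\big((\mathcal T\rho|_{\Sigma_*})^i\circ\pr^i\big)\,\tau_*^i,\qquad\Phi_\rho=\operatorname{id}+\E\rho,\qquad\Gamma_\rho=\Phi_\rho(\Gamma_*).
\]
The operator $\E$ is linear and commutes with $\partial_t$. Since $N_*$, $\tau_*$ and $\pr$ are of class $C^{4+\alpha}$,
\begin{equation}\label{eq:E}
\|\E u\|_{k+\alpha}\le C\|u\|_{k+\alpha}\quad(0\le k\le4),\qquad N_*\cdot\E u=u .
\end{equation}
Wherever $Pu=0$ on $\Sigma_*$, the three components of $\E u$ coincide. So $P\rho=0$ gives (CC).

Let $\rho$ be small in $C^1$. Then each $\Phi_\rho^i$ is an immersion. We write $N_\rho$, $\nu_\rho$, $H_\rho$, $\nabla_\rho$, $\Delta_\rho$ for the quantities of $\Gamma_\rho$, pulled back to $\Gamma_*$. If in addition $P\rho=0$ on $\Sigma_*$, then $\Gamma_\rho$ is an embedded cluster. Indeed, the sheets meet at positive angles, so the intrinsic and the Euclidean distance on $\Gamma_*$ are comparable, and $\E\rho$ has Lipschitz constant less than one on all of $\Gamma_*$.

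The normal velocity is $V_\rho=\M_\rho\partial_t\rho$, where
\[
\M_\rho z:=N_\rho\cdot\E z=z+(N_\rho-N_*)\cdot\E z .
\]
The operator $\M_\rho$ is close to the identity on $C^0_{TJ}(\Gamma_*)$. Hence \eqref{eq:SD} is equivalent to $\partial_t\rho=\K(\rho)$ with the non-local operator $\K(\rho):=-\M_\rho^{-1}\Delta_\rho H_\rho$.

We label the equations by their order:
\begin{align*}
\F_1(\rho)&=\left(\frac{N_\rho^1\cdot N_\rho^2-\cos\theta^3}{N_*^1\cdot\nu_*^2},\ \frac{N_\rho^2\cdot N_\rho^3-\cos\theta^1}{N_*^2\cdot\nu_*^3}\right)&&\text{on }\Sigma_*,\\
\F_2(\rho)&=PH_\rho&&\text{on }\Sigma_*,\\
\F_3(\rho)&=Q(\nabla_\rho H_\rho\cdot\nu_\rho)&&\text{on }\Sigma_*,\\
\F_4(\rho)&=V_\rho+\Delta_\rho H_\rho=\M_\rho\big(\partial_t\rho-\K(\rho)\big)&&\text{on }\Gamma_*,
\end{align*}
and put $\F=(\F_1,\dots,\F_4)$. The denominators in $\F_1$ are locally constant and only serve as a normalization. The problem of \cite{GG} is
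\begin{equation}\label{eq:problem}
\begin{cases}
\partial_t\rho=\K(\rho)&\text{on }\Gamma_*\times[0,T],\\
P\rho=0,\quad\F_1(\rho)=0,\quad\F_2(\rho)=0,\quad\F_3(\rho)=0&\text{on }\Sigma_*\times[0,T],\\
\rho|_{t=0}=\rho_0&\text{on }\Gamma_* .
\end{cases}
\end{equation}
Its compatibility conditions are
\begin{equation}\label{eq:ACC}
P\rho_0=0,\qquad\F_k(\rho_0)=0\ \ (k=1,2,3),\qquad P\K(\rho_0)=0\qquad\text{on }\Sigma_* .\tag{ACC}
\end{equation}

\begin{lemma}[Compatibility of the velocities]\label{lem:comp}
Let $\rho_0$ be small in $C^1$ with $P\rho_0=0$ and $\F_1(\rho_0)=0$ on $\Sigma_*$. Then at every point of $\Sigma_*$ we have $P\M_{\rho_0}z=0$ if and only if $Pz=0$.
\end{lemma}

\begin{proof}
The three vectors $N^i_{\rho_0}$ lie in the plane normal to the junction $\Phi_{\rho_0}(\Sigma_*)$. The oriented angles from $N^1_{\rho_0}$ to $N^2_{\rho_0}$ and from $N^2_{\rho_0}$ to $N^3_{\rho_0}$ are close to those of the reference cluster and have the same cosines. So they are equal to them, and \eqref{eq:young} gives $\sum_i\gamma^iN^i_{\rho_0}=0$. If $Pz=0$, then $X=(\E z)^i$ is independent of $i$, whence $P\M_{\rho_0}z=X\cdot\sum_i\gamma^iN_{\rho_0}^i=0$. At a point of $\Sigma_*$ the operator $\M_{\rho_0}$ acts as an invertible $3\times3$ matrix. It maps $\ker P$ into itself, and therefore onto itself.
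\end{proof}

In particular, the last condition in \eqref{eq:ACC} may be replaced by the geometric condition $\sum_i\gamma^i\Delta_{\rho_0}H^i_{\rho_0}=0$. We can now state the main theorem of \cite{GG}.

\begin{theorem}[Short time existence over a reference cluster]\label{thm:main}
Let $\Gamma_*$ be a reference cluster of class $C^{5+\alpha}$. There are $\varepsilon_0,T,R>0$ with the following property. For every $\rho_0\in C^{4+\alpha}_{TJ}(\Gamma_*)$ with $\|\rho_0\|_{4+\alpha}<\varepsilon_0$ which satisfies \eqref{eq:ACC}, problem \eqref{eq:problem} has exactly one solution $\rho\in C^{4+\alpha,1+\alpha/4}_{TJ}(\Gamma_*\times[0,T])$. This solution satisfies $\|\rho\|_{4+\alpha}\le R$.
\end{theorem}

The solution will stay small in $C^1$, so the embedded clusters $\Gamma_{\rho(t)}$ give Theorem \ref{thm:intro}. As in \cite{GG}, uniqueness refers to the parametrized problem \eqref{eq:problem}.

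\section{Linearization}\label{sec:lin}

The only linear operator we have to invert is
\[
Lu=(L_1u,\dots,L_4u):=\big(Q\partial_{\nu_*}u,\ P\Delta_*u,\ Q\partial_{\nu_*}\Delta_*u,\ \partial_tu+\Delta_*^2u\big).
\]
Its first three components are functions on $\Sigma_*\times[0,T]$. Quadruples of this type are measured by
\[
\|(b_1,b_2,b_3,f)\|_Y=\sum_{k=1}^3\|b_k\|_{4-k+\alpha}+\|f\|_\alpha .
\]
A \emph{lower order term in $Z$} in the $k$-th component is an expression which in each chart has the form $\sum_{j<k}c_jD^jZ$ with coefficients $c_j\in\Cp^{4-k+\alpha}$. If $Z|_{t=0}=0$, Lemma \ref{lem:calc} gives
\begin{equation}\label{eq:lot}
\Big\|\sum_{j<k}c_jD^jZ\Big\|_{4-k+\alpha}\le CT^\beta\max_j\|c_j\|_{4-k+\alpha}\,\|Z\|_{4+\alpha}.
\end{equation}

Fix $\eta_0\in(0,1]$ so small that $\|\rho\|_{3+\alpha}\le\eta_0$ implies all the $C^1$-smallness used in Section \ref{sec:param}. Then $D\Phi_\rho$ stays in a compact set of matrices of rank $n$. Smooth functions of $D\Phi_\rho$ may therefore be assumed to be defined for all matrices. We write $D^{(k)}Z=D^kZ$ for $k\le3$ and $D^{(4)}Z=(\partial_tZ,D^4Z)$. The symbol $\Phi_*$ denotes the identity of $\Gamma_*$, written in a chart.

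\begin{lemma}[Structure of the linearization]\label{lem:lin}
Let $\rho,u\in\Cp^{4+\alpha}_{TJ}$ with $\|\rho\|_{3+\alpha}\le\eta_0$ and $\|\rho\|_{4+\alpha}\le K$, and let $Z=\E u$. In each chart there are fixed smooth functions $e_k$ such that
\[
\frac{d}{ds}\F_k(\rho+su)\Big|_{s=0}=L_ku+\big(e_k(D\Phi_\rho)-e_k(D\Phi_*)\big)D^{(k)}Z+\text{lower order terms in }Z .
\]
The coefficients of the lower order terms are bounded in $\Cp^{4-k+\alpha}$ by a constant $C_K$.
\end{lemma}

\begin{proof}
For an immersion $\Phi$, the inverse metric $g^{jl}$, the normal $N$ and the coordinates $\nu^p=-g^{np}/\sqrt{g^{nn}}$ of the conormal are smooth functions of $D\Phi$. With smooth functions $r_2,r_3$ we have
\begin{align*}
H&=g^{jl}\,N\cdot\partial_{jl}\Phi,\\
\nabla H\cdot\nu&=\nu^pg^{jl}\,N\cdot\partial_{jlp}\Phi+r_2(D\Phi,D^2\Phi),\\
V+\Delta H&=N\cdot\partial_t\Phi+g^{pq}g^{jl}\,N\cdot\partial_{jlpq}\Phi+r_3(D\Phi,D^2\Phi,D^3\Phi).
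\end{align*}
We insert $\Phi_{\rho+su}=\Phi_\rho+sZ$ and differentiate pointwise in $s$. For $k\ge2$ the result is $e_k(D\Phi_\rho)D^{(k)}Z$ plus lower order terms, where $e_k$ is read off from the displayed coefficients. The lower order coefficients are smooth functions of $D^{(1)}\Phi_\rho,\dots,D^{(k)}\Phi_\rho$. By \eqref{eq:E} and Lemma \ref{lem:calc} they are bounded in $\Cp^{4-k+\alpha}$. For $k=1$ we obtain the same form, because the variation of the normal is $-g^{jl}(N\cdot\partial_jZ)\,\partial_l\Phi$.

It remains to compare $e_k(D\Phi_*)D^{(k)}Z$ with $L_ku$. We have $N_*\cdot Z=u$ and $N_*\in C^{4+\alpha}$. By the Leibniz rule, $N_*\cdot D^{(k)}Z$ equals $D^{(k)}u$ up to lower order terms in $Z$, and lower order terms in $u$ are lower order terms in $Z$. For $k=2,3,4$ the displayed formulas thus give the principal part of $L_ku$. For $k=1$, the variation of $N^i$ at $\Phi_*$ is $-\nabla_*u^i$ up to lower order terms. By \eqref{eq:young}, the variation of $N^i\cdot N^j$ is therefore, up to lower order terms,
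\[
-\nabla_*u^i\cdot N_*^j-\nabla_*u^j\cdot N_*^i=(N_*^i\cdot\nu_*^j)\big(\partial_{\nu_*^i}u^i-\partial_{\nu_*^j}u^j\big).
\]
After the normalization in $\F_1$ this is a component of $L_1u$.
\end{proof}

\section{Linear Analysis}\label{sec:linan}

We build the concurrency condition into the space of solutions and the compatibility conditions into the space of data:
\begin{align*}
X_T&=\big\{u\in\Cp^{4+\alpha}_{TJ}(\Gamma_*\times[0,T]):\ u|_{t=0}=0,\ \ Pu=0\text{ on }\Sigma_*\times[0,T]\big\},\\
Y_T&=\big\{(b_1,b_2,b_3,f):\ \|(b_1,b_2,b_3,f)\|_Y<\infty,\ \ b_k|_{t=0}=0,\ \ Pf=0\text{ on }\Sigma_*\times\{0\}\big\}.
\end{align*}
Both are Banach spaces. The operator $L$ maps $X_T$ into $Y_T$, since $PL_4u=\partial_tPu=0$ on $\Sigma_*\times\{0\}$.

\begin{theorem}[Solvability of the linear problem]\label{thm:linear}
There are $T_0\in(0,1]$ and $M>0$ such that for all $T\le T_0$ the operator $L\colon X_T\to Y_T$ is bijective and $\|L^{-1}\|\le M$.
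\end{theorem}

\subsection{Reflection in the Half Space}

Let $G_1,G_2,G_3\in C^{3+\alpha}(\R^n_+)$ be bounded, symmetric and uniformly positive definite matrix fields. Assume that for $y=0$ they have the form \eqref{eq:metric} with a common $a$. For $\R^3$-valued functions $v$ put
\begin{gather*}
(Av)^i=G_i^{jl}G_i^{pq}\partial_{jlpq}v^i,\qquad\Delta'=\sum_{j,l<n}a^{jl}\partial_{jl},\\
L^+v=\big(-Q\partial_yv,\ \ P\partial_y^2v,\ \ -Q(\partial_y^3v+\Delta'\partial_yv),\ \ \partial_tv+Av\big).
\end{gather*}
The first three components are taken on $\{y=0\}$. Define $X_T^+$ and $Y_T^+$ like $X_T$ and $Y_T$, with $\R^n_+$ and $\{y=0\}$ in place of $\Gamma_*$ and $\Sigma_*$.

\begin{proposition}[The half space problem]\label{prop:half}
The operator $L^+\colon X_T^+\to Y_T^+$ is bijective, and its inverse is bounded uniformly in $T\le1$.
\end{proposition}

\begin{proof}
\emph{Step 1: Removing the boundary data.} For $v\in X_T^+$, all time derivatives and tangential derivatives of $Pv$ vanish on $\{y=0\}$. By \eqref{eq:metric} this gives
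\begin{equation}\label{eq:trace}
P(\partial_tv+Av)=P\partial_y^4v+2\Delta'P\partial_y^2v\qquad\text{on }\{y=0\}.
\end{equation}
Hence $L^+v=(b_1,b_2,b_3,f)$ holds if and only if $\partial_tv+Av=f$ and, on $\{y=0\}$,
\begin{equation}\label{eq:four}
Q\partial_yv=-b_1,\qquad P\partial_y^2v=b_2,\qquad Q\partial_y^3v=\Delta'b_1-b_3,\qquad P\partial_y^4v=Pf-2\Delta'b_2 .
\end{equation}
For data in $Y_T^+$, the $k$-th right-hand side lies in $\Cp^{4-k+\alpha}$ and vanishes at $t=0$. Since $(P,Q)$ is invertible, Lemma \ref{lem:ext} provides $w\in X_T^+$ which satisfies \eqref{eq:four} and is bounded by the norm of the data. By \eqref{eq:trace}, $P(f-\partial_tw-Aw)=0$ on $\{y=0\}$. After subtracting $w$ we may therefore assume that
\[
b_1=0,\qquad b_2=0,\qquad b_3=0,\qquad Pf=0\ \text{ on }\{y=0\}\times[0,T].
\]
By \eqref{eq:J}, the condition $Pv=0$ and the conditions \eqref{eq:four} then read
\begin{equation}\label{eq:match}
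\partial_y^kv=(-1)^kJ\,\partial_y^kv\quad\text{on }\{y=0\},\qquad k=0,\dots,4 .
\end{equation}

\emph{Step 2: Reflection.} Let $(\Ref v)(x,y,t)=Jv(x,-y,t)$, so that $\Ref^2=I$. Define an operator $\hat A$ on $\R^n$ as $A$ for $y\ge0$ and as $\Ref A\Ref$ for $y\le0$. Its symbol for $y\le0$ is
\[
J\,A(x,-y;\xi',-\xi_n)\,J,\qquad\xi=(\xi',\xi_n).
\]
For $y=0$ both definitions give the scalar matrix $(a(x)\xi'\cdot\xi'+\xi_n^2)^2I$. So the coefficients of $\hat A$ are bounded and Lipschitz continuous. The symbol of $A$ is diagonal with entries at least $c|\xi|^4$, and $J$ is orthogonal for $\langle\cdot,\cdot\rangle_\gamma$. Thus Theorem \ref{thm:cauchy} applies to $\hat A$ with this inner product. By construction $\hat A$ commutes with $\Ref$.

Extend $f$ by $\Ref f$ to $y\le0$. As $Jf=f$ on $\{y=0\}$, the extension $\hat f$ satisfies $\|\hat f\|_\alpha\le C\|f\|_\alpha$. Let $v$ solve $\partial_tv+\hat Av=\hat f$ with $v|_{t=0}=0$. Then $\Ref v$ solves the same problem, so $\Ref v=v$. This implies \eqref{eq:match}. The restriction of $v$ to $\R^n_+$ is therefore the desired solution, and $\|v\|_{4+\alpha}\le C\|f\|_\alpha$.

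Finally, let $v\in X_T^+$ and $L^+v=0$. Then \eqref{eq:match} holds by Step 1. So $v$ and $\Ref v$ agree on $\{y=0\}$, together with their time derivatives and their spatial derivatives up to order four. They join to a $\Cp^{4+\alpha}$-solution of the homogeneous Cauchy problem, and hence $v=0$.
\end{proof}

\subsection{The Problem on the Cluster}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We number the charts by $m$. In each chart choose smooth, compactly supported cut-off functions $\tilde\chi_m\ge0$ and $\zeta_m$ such that $\zeta_m=1$ on the support of $\tilde\chi_m$ and $\sum_m\tilde\chi_m>0$ on $\Gamma_*$. In a junction chart we use the same functions for all three sheets. Put $\chi_m=\tilde\chi_m/\sum_l\tilde\chi_l$. The functions $\chi_m$ and $\zeta_m$ are of class $C^{4+\alpha}$, and their three components agree on $\Sigma_*$. Multiplication by them therefore preserves the conditions in $X_T$ and $Y_T$.

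In a junction chart let $G_i=\vartheta g_i^{-1}+(1-\vartheta)I$, where $\vartheta$ is one further cut-off function with values in $[0,1]$ and $\vartheta=1$ near the support of $\zeta_m$. Let $L^{(m)}$ be the corresponding operator $L^+$. In an interior chart we extend the inverse metric to a field $G$ on $\R^n$ in the same way and let $L^{(m)}=\partial_t+G^{jl}G^{pq}\partial_{jlpq}$, with no boundary components. By Proposition \ref{prop:half} and Theorem \ref{thm:cauchy}, each $L^{(m)}$ is invertible, with a bound independent of $T$.

On the support of $\zeta_m$, the operators $L$ and $L^{(m)}$ differ only by lower order terms. For the boundary components this follows from \eqref{eq:metric}, because $\Delta'Pu=0$ on $\{y=0\}$. Commutators with $\chi_m$ and $\zeta_m$ are of lower order as well, since these functions agree on $\Sigma_*$ for the three sheets. So \eqref{eq:lot} yields
\begin{align}
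\|L(\zeta_mv)-\zeta_mL^{(m)}v\|_Y&\le CT^\beta\|v\|_{4+\alpha},\label{eq:comm1}\\
\|L^{(m)}(\chi_mu)-\chi_mLu\|_Y&\le CT^\beta\|u\|_{4+\alpha}\label{eq:comm2}
\end{align}
for all $v$ in the domain of $L^{(m)}$ and all $u\in X_T$.

Define $B\colon Y_T\to X_T$ by $BF=\sum_m\zeta_m(L^{(m)})^{-1}(\chi_mF)$. As $\sum_m\zeta_m\chi_m=1$, estimate \eqref{eq:comm1} gives $\|LBF-F\|_Y\le CT^\beta\|F\|_Y$. For small $T$ the operator $LB$ is thus invertible, and $L$ is surjective. By \eqref{eq:comm2}, every $u\in X_T$ satisfies
\[
\|u\|_{4+\alpha}\le C\sum_m\|L^{(m)}(\chi_mu)\|_Y\le C\|Lu\|_Y+CT^\beta\|u\|_{4+\alpha}.
\]
For small $T$ the last term can be absorbed. This proves injectivity and the bound.
\end{proof}

\section{Non-linear Analysis}\label{sec:nonlin}

Existence and uniqueness both follow from the next estimate. It requires smallness in $\Cp^{3+\alpha}$ only.

\begin{lemma}[Contraction estimate]\label{lem:contr}
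There is a constant $C_1$, and for every $K>0$ there is a constant $C_K$, such that the following holds. Let $\rho,\tilde\rho\in\Cp^{4+\alpha}_{TJ}$ agree at $t=0$. Suppose that both have $\Cp^{3+\alpha}$-norm at most $\eta\le\eta_0$ and $\Cp^{4+\alpha}$-norm at most $K$. Then
\[
\|\F(\rho)-\F(\tilde\rho)-L(\rho-\tilde\rho)\|_Y\le\big(C_1\eta+C_KT^\beta\big)\|\rho-\tilde\rho\|_{4+\alpha}.
\]
\end{lemma}

\begin{proof}
Put $u=\rho-\tilde\rho$, $Z=\E u$ and $\rho_s=\tilde\rho+su$. Then $Z|_{t=0}=0$ and $\|Z\|_{4+\alpha}\le C\|u\|_{4+\alpha}$. Since $\F(\rho)-\F(\tilde\rho)=\int_0^1\frac{d}{ds}\F(\rho_s)\,ds$, it suffices to estimate the error terms in Lemma \ref{lem:lin} at $\rho_s$, uniformly in $s\in[0,1]$.

By \eqref{eq:lot}, the lower order terms contribute at most $C_KT^\beta\|u\|_{4+\alpha}$. For the coefficient $d_k=e_k(D\Phi_{\rho_s})-e_k(D\Phi_*)$, Lemma \ref{lem:calc} ii.) and \eqref{eq:E} give
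\[
\|d_k\|_{2+\alpha}\le C\eta,\qquad\|d_k\|_{3+\alpha}\le C_K,
\]
with $C$ independent of $K$. For $k\ge2$ we conclude that $\|d_kD^{(k)}Z\|_{4-k+\alpha}\le C\eta\|Z\|_{4+\alpha}$. For $k=1$ we use \eqref{eq:prod} and Lemma \ref{lem:calc} iii.):
\[
\|d_1DZ\|_{3+\alpha}\le C\eta\|Z\|_{4+\alpha}+C_K\|Z\|_{3+\alpha}\le\big(C\eta+C_KT^\beta\big)\|Z\|_{4+\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Choice of the constants.} Take $M$ and $T_0$ from Theorem \ref{thm:linear}, and fix $\eta\le\eta_0$ with $MC_1\eta\le\frac14$. Choose $\varepsilon_0\le1$ such that $\|\rho_0\|_{4+\alpha}<\varepsilon_0$ implies $\|\rho_0\|_{3+\alpha}\le\eta/4$. We regard $\rho_0$ as constant in time. By \eqref{eq:ACC} we have $\F(\rho_0)=(0,0,0,\Delta_{\rho_0}H_{\rho_0})$. So by Lemma \ref{lem:calc} there is $r>0$, independent of $\rho_0$ and $T$, with $M\|\F(\rho_0)\|_Y\le r/2$. Put $R=r+1$ and
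\[
\mathcal B=\{u\in X_T:\ \|u\|_{4+\alpha}\le r\}.
\]
Finally, choose $T\le T_0$ so small that $MC_RT^\beta\le\frac14$ and that $\|u\|_{3+\alpha}\le\eta/4$ for all $u\in\mathcal B$. The latter is possible by Lemma \ref{lem:calc} iii.). None of these choices depends on $\rho_0$.

\emph{Existence.} For $u\in\mathcal B$ we have $\F(\rho_0+u)\in Y_T$. Indeed, the norm is finite by Lemma \ref{lem:calc}, and the first three components vanish at $t=0$ by \eqref{eq:ACC}. On $\Sigma_*\times\{0\}$ we have $P\partial_tu=0$ and $P\K(\rho_0)=0$, so Lemma \ref{lem:comp} gives
\[
P\F_4(\rho_0+u)=P\M_{\rho_0}\big(\partial_tu-\K(\rho_0)\big)=0 .
\]
We may thus define
\[
\Lambda\colon\mathcal B\to X_T,\qquad\Lambda u=u-L^{-1}\F(\rho_0+u).
\]
By Lemma \ref{lem:contr}, $\Lambda$ has Lipschitz constant at most $M(C_1\eta+C_RT^\beta)\le\frac12$. Moreover $\|\Lambda0\|_{4+\alpha}\le r/2$, so $\Lambda$ maps $\mathcal B$ into itself. Let $u$ be its fixed point. Then $\rho=\rho_0+u$ satisfies $\F(\rho)=0$, as well as $P\rho=0$ on $\Sigma_*$ and $\rho|_{t=0}=\rho_0$. Hence $\rho$ solves \eqref{eq:problem}, and
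\[
\|\rho\|_{4+\alpha}\le R,\qquad\|\rho\|_{3+\alpha}\le\eta/2 .
\]

\emph{Uniqueness.} Let $\tilde\rho\in\Cp^{4+\alpha}_{TJ}$ be any solution of \eqref{eq:problem} on $[0,T]$, and let $K$ bound the $\Cp^{4+\alpha}$-norms of $\rho$ and $\tilde\rho$. Let $t_0$ be the largest time such that $\rho=\tilde\rho$ on $[0,t_0]$, and suppose that $t_0<T$. We restrict both solutions to $[t_0,t_0+\delta]$ and shift this interval to $[0,\delta]$. Then $u=\rho-\tilde\rho$ belongs to $X_\delta$. For small $\delta$, Lemma \ref{lem:calc} iii.) gives $\|\tilde\rho\|_{3+\alpha}\le\eta/2+CK\delta^\beta\le\eta$ on this interval. Since $\F(\rho)=\F(\tilde\rho)=0$, Theorem \ref{thm:linear} and Lemma \ref{lem:contr} yield
\[
\|u\|_{4+\alpha}\le M\|Lu\|_Y\le\big(\tfrac14+MC_K\delta^\beta\big)\|u\|_{4+\alpha}.
\]
So $u=0$ for small $\delta$, which contradicts the choice of $t_0$.
\end{proof}

\begin{remark}[Smallness in a weaker norm]
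Apart from \eqref{eq:ACC}, the proof uses only that $\|\rho_0\|_{3+\alpha}\le\eta/4$ and that $\|\rho_0\|_{4+\alpha}$ is bounded. Theorem \ref{thm:main} therefore remains true for initial data which are small in $C^{3+\alpha}$ and bounded by an arbitrary constant $K$ in $C^{4+\alpha}$. In that case $T$ and $R$ depend on $K$.
\end{remark}

\end{document}
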